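\documentclass[10pt]{amsart}

\usepackage[colorlinks]{hyperref}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\J#1#2#3{\left\{ #1,#2,#3 \right\}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Local triple derivations and norming functionals]{Local triple derivations on JB$^*$-triples via norming functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Burgos, Fern\'andez-Polo and Peralta that local triple derivations on a JB$^*$-triple are continuous triple derivations. From the theory of JB$^*$-triples we use only the axioms and the functional calculus of a single element. Tripotents and the bidual play no role. Neither the continuity of triple derivations nor Kaup's Banach--Stone theorem is assumed; both come out of the argument.
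\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}

A linear map is called a \emph{local derivation} when it agrees at each point with some derivation, which may vary with the point. R.V. Kadison \cite{Kad} showed that bounded maps of this kind on a von Neumann algebra are derivations. B.E. Johnson \cite{John} extended the result to C$^*$-algebras and removed the assumption of boundedness.\smallskip

The same notion can be considered for JB$^*$-triples, whose definition is recalled in Subsection 1.1. A linear map $\delta$ from a JB$^*$-triple $E$ to itself is a \emph{triple derivation} if it obeys the Leibniz rule
$$\delta \J abc = \J {\delta(a)}bc + \J a{\delta(b)}c + \J ab{\delta(c)} \qquad (a,b,c\in E).$$
We call a linear map $T:E\to E$ a \emph{local triple derivation} if every $x\in E$ admits a triple derivation $\delta_x$ with $\delta_x(x)=T(x)$. Neither definition includes continuity. The work of M. Mackey \cite{Mack} raised two questions.

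\begin{problem}\label{pb bounded}
Must a bounded local triple derivation obey the Leibniz rule?
\end{problem}

\begin{problem}\label{pb continuity}
Must a local triple derivation be bounded?
\end{problem}

Problem \ref{pb bounded} was settled for JBW$^*$-triples in \cite{Mack} and for unital C$^*$-algebras in \cite{BFGP}. M. Burgos, F.J. Fern\'andez-Polo and A.M. Peralta then answered both questions affirmatively for all JB$^*$-triples \cite[Theorems 2.4 and 2.8]{BFP}. Their solution of Problem \ref{pb bounded} takes place in $E^{**}$. It needs the triple structure of the bidual, the strong$^*$ continuity of its product, and the theory of compact and range tripotents. The same scheme is followed in the survey \cite{AKP} and in the extension to weak-local triple derivations \cite{BCP}. Problem \ref{pb continuity} is solved in \cite{BFP} by observing that $T$ is dissipative, a property which T. Barton and Y. Friedman \cite{BF} had proved for triple derivations by means of support tripotents.\smallskip

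There is another route, which may well be known to specialists. Since $T$ and $-T$ are dissipative, the operators $e^{tT}$ are isometries. By W. Kaup's Banach--Stone theorem \cite[Proposition 5.5]{Ka} they preserve triple products, and one can differentiate at $t=0$. The last two steps are used for real Cartan factors by Fern\'andez-Polo, Molino and Peralta \cite[\S 2]{FMP}, who take the results of \cite{BFP} as their starting point. As it stands, this route only moves the difficulty into the theorems of Barton--Friedman and Kaup. Kaup obtained his theorem from the holomorphic theory of bounded symmetric domains, and later proofs such as \cite{DFR,FMaP} rest on the geometry of tripotents.\smallskip

In this note we show that the whole route can be covered in about two pages, with neither theorem. Everything is drawn from the identity
$$\phi\J xax=\overline{\phi(a)}\qquad\hbox{whenever } \|x\|=\|\phi\|=\phi(x)=1,$$
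which we deduce from the axioms by averaging the powers of $L(x,x)$. Section 2 contains three short lemmas and the solutions of both problems. Section 3 records what else the argument gives.\smallskip

Our contribution lies in the proofs of Lemmas \ref{l identity} and \ref{l derivation} and in the way the pieces are assembled; the statements are known. Those two lemmas are contained in \cite[Theorem 2.1 and its proof]{BF}. Lemma \ref{l quadratic} is a special case of a theorem of L.A. Harris \cite[Theorem 1]{Har}, and we prove it by the iteration used for H. Cartan's uniqueness theorem. The displayed identity says that the vector field $x\mapsto a-\J xax$ is tangent to the unit sphere, a point of view found in the work of L.L. Stach\'o \cite{Sta}.

\subsection{Preliminaries}

Let $X$ be a complex Banach space. We say that $(x,\phi)\in X\times X^*$ is a \emph{norming pair} if $\|x\|=\|\phi\|=\phi(x)=1$. By the Hahn--Banach theorem, each unit vector belongs to such a pair. A bounded operator $H$ on $X$ is \emph{hermitian} if $\phi(H(x))$ is real for all norming pairs.\smallskip

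Consider a complex Banach space $E$ with a continuous product $\J xyz$, symmetric and complex bilinear in $(x,z)$ and conjugate linear in $y$. Write $L(a,b)x=\J abx$ and $a^{[3]}=\J aaa$. Then $E$ is a \emph{JB$^*$-triple} if, for all $a,b,x,y\in E$,
\begin{enumerate}[{\rm $(a)$}]
\item $[L(a,b),L(x,y)]=L(\J abx,y)-L(x,\J bay)$;
\item $L(a,a)$ is hermitian and its spectrum is non-negative;
\item $\|L(a,a)\|=\|a\|^2$.
\end{enumerate}
These are Kaup's axioms. In \cite{BFP}, $(c)$ is replaced by $\|a^{[3]}\|=\|a\|^3$, which defines the same class of spaces \cite[\S 5]{Ka}.\smallskip

The only structure theory we need is the functional calculus \cite[Lemma 1.14 and Corollary 1.15]{Ka}. Let $E_x$ be the closed subtriple generated by a unit vector $x\in E$. There is a set $S\subseteq(0,1]$, with $1\in S$ and $S\cup\{0\}$ compact, such that $E_x$ is isometrically triple isomorphic to $C_0(S)$, with product $f\overline{g}h$, and $x$ corresponds to the function $t\mapsto t$. We identify the two spaces. If $(x,\phi)$ is a norming pair, then $\phi|_{E_x}$ is given by a measure $\mu$ on $S$ with $\|\mu\|\leq 1$ and $\int t\,d\mu=1$. This forces $\mu$ to be the unit mass at $1$, so that
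\begin{equation}\label{eq evaluation}
\phi(f)=f(1)\qquad (f\in E_x)
\end{equation}
(compare \cite[Proposition 2.5]{Pe}).

\section{Local triple derivations obey the Leibniz rule}

Throughout this section $E$ is a JB$^*$-triple. We begin with the identity announced in the introduction.

\begin{lemma}\label{l identity}
For every norming pair $(x,\phi)$ of $E$ and every $a\in E$,
$$\phi\J axx=\phi(a)\qquad\hbox{and}\qquad \phi\J xax=\overline{\phi(a)}.$$
\end{lemma}

\begin{proof}
For $y\neq 0$ put $K_y=I-\|y\|^{-2}L(y,y)$. This operator depends continuously on $y$. We claim that
\begin{equation}\label{eq average}
\|y\|\leq\|y+K_y b\|\qquad (b\in E).
\end{equation}
By homogeneity we may suppose that $\|y\|=1$. Then $L=L(y,y)$ is a contraction, and so is $M_n=\frac1n(I+L+\dots+L^{n-1})$. In $E_y$ the element $M_ny$ is the function $\frac1n(t+t^3+\dots+t^{2n-1})$, which has norm one, while $M_nK_y=\frac1n(I-L^n)\to 0$. Hence $\|y+K_yb\|\geq\|M_ny+M_nK_yb\|\to 1$, proving the claim.\smallskip

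For small $s>0$, apply \eqref{eq average} with $y=x+sK_xa$ and $b=-sa$. We get
$$1+s\re\phi(K_xa)\leq\|y\|\leq\|y-sK_ya\|\leq 1+s\|K_xa-K_ya\|.$$
Subtracting $1$, dividing by $s$ and letting $s\to0$ gives $\re\phi(K_xa)\leq 0$. Since $a$ is arbitrary, $\phi K_x=0$, and this is the first identity.\smallskip

By axiom $(b)$, the sesquilinear form $(a,b)\mapsto\phi\J abx$ is real on the diagonal, and is therefore hermitian. Thus $\phi\J xax=\overline{\phi\J axx}=\overline{\phi(a)}$.
\end{proof}

Next we evaluate a triple derivation at a norming pair.

\begin{lemma}\label{l derivation}
Let $\delta$ be a triple derivation on $E$, not assumed continuous. Then $\re\phi\delta(x)=0$ for every norming pair $(x,\phi)$.
\end{lemma}

\begin{proof}
Whenever $(y,\phi)$ is a norming pair, the Leibniz rule and Lemma \ref{l identity} give
\begin{equation}\label{eq cube}
\phi\delta(y^{[3]})=2\phi\delta(y)+\overline{\phi\delta(y)}.
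\end{equation}
Define $z,u\in E_x$ by $z(t)=(t-t^3)^{1/3}$ and $u(t)=t(1-z(t))$. For $s\in[-1,1]$, the function $y=u+sz$ satisfies $|y|\leq(1-z)+z=1$ and $y(1)=1$. By \eqref{eq evaluation}, $(y,\phi)$ is a norming pair. For this $y$, the right-hand side of \eqref{eq cube} is affine in $s$, and the left-hand side is a polynomial in $s$ in which $s^3$ has coefficient $\phi\delta(z^{[3]})$. This coefficient must vanish. As $z^{[3]}=x-x^{[3]}$, we conclude from \eqref{eq cube} with $y=x$ that
$$0=\phi\delta(x)-\phi\delta(x^{[3]})=-2\re\phi\delta(x).\qedhere$$
\end{proof}

Now let $T$ be a local triple derivation on $E$, bounded or not. For each norming pair we have $\re\phi T(x)=\re\phi\delta_x(x)=0$, so $\re\phi(x+tT(x))=1$ for all real $t$. By homogeneity,
\begin{equation}\label{eq expansive}
\|x+tT(x)\|\geq\|x\|\qquad(x\in E,\ t\in\mathbb{R}).
\end{equation}
This inequality is all that we shall use about $T$.\smallskip

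The last lemma concerns arbitrary complex Banach spaces. It says that norming pairs detect quadratic polynomials.

\begin{lemma}\label{l quadratic}
Let $X$ be a complex Banach space and let $P(x)=B(x,x)$, where $B:X\times X\to X$ is bounded and complex bilinear. If $\phi(P(x))=0$ for every norming pair $(x,\phi)$, then $P=0$.
\end{lemma}

\begin{proof}
For a norming pair and $\rho\geq0$ we have $\phi(\rho x-P(\rho x))=\rho$. Hence $\|x-P(x)\|\geq\|x\|$ for all $x\in X$. By the inverse function theorem, there are an open ball $D$, of centre $0$ and some radius $r$, and a holomorphic map $g:D\to X$ with $g(y)-P(g(y))=y$. It follows that $\|g(y)\|\leq\|y\|$, so $g$ maps $D$ into itself.\smallskip

From $g(y)=y+P(g(y))$ we obtain first $g(y)=y+O(\|y\|^2)$ and then $g(y)=y+P(y)+O(\|y\|^3)$. By induction, each iterate of $g$ satisfies
$$g^n(y)=y+nP(y)+O(\|y\|^3)\qquad(y\to0).$$
For $y\in D$, the function $\lambda\mapsto g^n(\lambda y)$ is holomorphic and bounded by $r$ on the unit disc, and its coefficient of $\lambda^2$ is $nP(y)$. Cauchy's inequality gives $n\|P(y)\|\leq r$ for every $n$. So $P$ vanishes on $D$, and hence on $X$.
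\end{proof}

We are ready to answer Problem \ref{pb bounded}.

\begin{theorem}\label{t bounded}
If $T$ is a bounded local triple derivation on a JB$^*$-triple $E$, then $T$ is a triple derivation.
\end{theorem}

\begin{proof}
Iterating \eqref{eq expansive} gives $\|(I+\frac tnT)^nx\|\geq\|x\|$, and in the limit $\|e^{tT}x\|\geq\|x\|$. As this holds for $t$ and for $-t$, the operator $U=e^{tT}$ is a surjective isometry for each real $t$.\smallskip

Fix $t\in\mathbb{R}$ and $a\in E$, and consider the quadratic polynomial
$$P(x)=U^{-1}\J{Ux}{Ua}{Ux}-\J xax.$$
If $(x,\phi)$ is a norming pair, then so is $(Ux,\phi U^{-1})$. Applying Lemma \ref{l identity} to both pairs, we find that
$$\phi(P(x))=\overline{\phi U^{-1}(Ua)}-\overline{\phi(a)}=0.$$
By Lemma \ref{l quadratic}, $P=0$. In other words, $e^{tT}\J xax=\J{e^{tT}x}{e^{tT}a}{e^{tT}x}$.\smallskip

Differentiation at $t=0$ yields
$$T\J xax=2\J{T(x)}ax+\J x{T(a)}x\qquad(x,a\in E).$$
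Replacing $x$ by $x+z$ and keeping the mixed terms, we obtain the Leibniz rule for $\J xaz$.
\end{proof}

\subsection{Automatic continuity}

Problem \ref{pb continuity} is answered by the usual closed graph argument for dissipative operators, which we include for completeness.

\begin{theorem}\label{t continuity}
A local triple derivation $T$ on a JB$^*$-triple is necessarily bounded, and is therefore a triple derivation.
\end{theorem}

\begin{proof}
Suppose that $x_n\to0$ and $T(x_n)\to y$. For $t>0$, inequality \eqref{eq expansive} at the point $y-t^{-1}x_n$ reads
$$\|y-t^{-1}x_n+tT(y)-T(x_n)\|\geq\|y-t^{-1}x_n\|.$$
Letting $n\to\infty$ gives $t\|T(y)\|\geq\|y\|$, and letting $t\to0$ gives $y=0$. Thus $T$ has closed graph, so it is bounded and Theorem \ref{t bounded} applies.
\end{proof}

\section{Weak-local triple derivations, isometries and real triples}

A linear map $T$ on $E$ is a \emph{weak-local triple derivation} if for all $x\in E$ and $\phi\in E^*$ some triple derivation $\delta$ satisfies $\phi T(x)=\phi\delta(x)$. The equivalence of the first three conditions below was proved by Burgos, Cabello and Peralta \cite{BCP}. Here it needs no further work.

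\begin{corollary}\label{c equivalences}
For a linear map $T$ on a JB$^*$-triple, and in particular on a C$^*$-algebra with the product $\frac12(xy^*z+zy^*x)$, these conditions are equivalent:
\begin{enumerate}[$(a)$]
\item $T$ is a bounded triple derivation;
\item $T$ is a local triple derivation;
\item $T$ is a weak-local triple derivation;
\item $\re\phi T(x)=0$ for every norming pair $(x,\phi)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Clearly $(a)\Rightarrow(b)\Rightarrow(c)$, and Lemma \ref{l derivation} gives $(c)\Rightarrow(d)$. Condition $(d)$ implies \eqref{eq expansive}, from which $(a)$ was deduced in Theorems \ref{t bounded} and \ref{t continuity}.
\end{proof}

\begin{remark}
The second paragraph of the proof of Theorem \ref{t bounded} applies to any surjective complex linear isometry $U$ between two JB$^*$-triples. So Lemmas \ref{l identity} and \ref{l quadratic} also prove Kaup's theorem that such a map preserves triple products.
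\end{remark}

\begin{remark}
The continuity statement of \cite[Theorem 2.8]{BFP} also covers \emph{real JB$^*$-triples}, that is, closed real subtriples $A$ of a JB$^*$-triple $E$. So does our proof. If $x\in A$ is a unit vector, the real-valued functions $u$ and $z$ in the proof of Lemma \ref{l derivation} are uniform limits of odd real polynomials, and so they belong to $A$. That proof uses only real scalars, and thus applies to any real linear triple derivation on $A$ and any $\phi\in E^*$ norming $x$. Consequently a local triple derivation on $A$ satisfies \eqref{eq expansive} for $x\in A$, and it is bounded by the closed graph argument above. On the other hand, Lemma \ref{l quadratic} needs complex scalars, and Theorem \ref{t bounded} is false for some real JB$^*$-triples \cite[\S 2]{FMP}.
\end{remark}

\end{document}
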